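\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{\bf Unavoidable overlap and branching of intergranular cracks
in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a crack which severs a random Voronoi polycrystal of size
$L$ overlaps itself on a finite fraction of its area, for every growth
rule that probes the grains over a finite range and avoids an
arbitrarily rare class of steep boundaries. Sheets more than $\ell$
apart cover a fraction at least $e^{-C(1+\ell)}$, so that branches or
overhangs reach a depth of order $\ln L$, and both forms are optimal.
For resistant boundaries and for thermally activated failure we bound
the density of branch points explicitly. The overlap bound is extended
to a continuous medium with tough inclusions.
\end{abstract}
\maketitle

A slow crack in a three-dimensional solid seldom remains a single sheet.
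In gels the front splits into overlapping segments \cite{tanaka,kolvin},
and the resulting steps are nucleated by heterogeneities
\cite{steinhardt}. The theory of fronts in disordered media is well
developed for planar and nearly planar cracks \cite{bonamy}, and now
includes large in-plane distortions \cite{vasoya}. It describes the
crack by one height function, however, which excludes overlaps from the
outset.

Branches are also typical of intergranular stress corrosion cracking, in
which a corrosive agent attacks the grain boundaries (GBs) at the tip.
Itakura, Kaburaki and Arakawa \cite{ika} simulated this process with
finite elements in a cube of 12\,000 Voronoi grains. They did not allow
a tip to fork, yet branches covered 20--30\% of the projected crack.
They traced the effect to local arrest of the front at steep GBs, and
found branches a few GBs long. They also suggested that resistant GBs
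should promote branching, and that it may occur in a disordered
continuum.

One might suspect that this finding depends on the particular rule, or
that a large crack could steer around rare arresting GBs. Indeed,
single-valued surfaces which avoid sparse obstacles are known to exist
on lattices \cite{dirr}. Here we prove that a growing crack cannot find
such a surface, because it must choose its path before it has probed the
material ahead. The proof needs no solution of the elastic problem, and
it shows that the depth of the overlaps is unbounded.

We take the Voronoi tessellation of a Poisson process of nuclei with
unit density. Three grains meet at each junction (edge) and four at each
vertex. The specimen is the cube $[0,L]^3$, loaded along the vertical
$y$ axis. The inclination $\theta\in[0,\pi/2]$ of a GB is its angle with
the horizontal plane, and the \emph{shadow} of a set is its projection
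on that plane. A junction is called a \emph{tip} if exactly one of its
three GBs is broken, and a \emph{root} if all three are. It is a
\emph{fold} if exactly two are broken and their shadows overlap.

The notch $K_0$ is a set of GBs in $z\le L/2$, connected through
junctions. As in Ref.~\cite{ika}, $K_{t+1}$ is obtained from $K_t$ by
breaking one GB at a tip, so there is no explicit branching. We write
$K$ for the final crack. It \emph{severs} the specimen if it lies in
$L/4\le y\le 3L/4$ and no chain of grains joined by unbroken GBs
connects the two loaded faces. The two grains of a broken GB that ends
at a tip are still joined through the third grain. The tips left after
severing are therefore free edges of blind branches.

Let $m(x,z)$ be the number of crack points on a vertical line, and
$\bar m$ its average over the specimen. Let $A_\ell$ be the area of the
set of $(x,z)$ whose line carries two crack points more than $\ell$
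apart. Thus $A_0/L^2$ is the counterpart of the branch ratio of
Ref.~\cite{ika}.

About the propagation rule we assume only that it cannot see distant
grains. Let $d(\mathbf r)$ be the distance from $\mathbf r$ to the
nearest nucleus, let $B(\mathbf r,s)$ denote a closed ball, and put
\begin{equation}
S_t=\{z\le L/2\}\cup\bigcup_{\mathbf r\in K_t}
B\bigl(\mathbf r,d(\mathbf r)+R\bigr).
\label{known}
\end{equation}
A rule has \emph{range} $R>0$ if changing the nuclei outside $S_t$ never
changes $K_0,\dots,K_t$. Independent noise is allowed, since we can
condition on it. Elastic interactions remain long ranged. In a
homogeneous body the stress is a functional of $K_t$ alone, and the
orientations of the GBs at a tip are fixed by nuclei in $S_t$. Selecting
the GB with the largest normal stress near the tip is therefore a rule
of finite range, for any elastic constants and any load.

We also need a notion of arrest. Fix a small $\delta>0$. A GB is a
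\emph{septum} if it has $\theta>\pi/2-\delta$ while every GB sharing a
junction with it has $\theta<\delta$. To enter a septum, a nearly
horizontal crack must turn by almost a right angle although it could
continue almost straight. The fraction of septa vanishes as
$\delta\to0$. For small enough $\delta$, none is broken under any of the
following criteria.

(i) GBs steeper than some $\theta_c<\pi/2$ do not fail.

(ii) The GB with the largest driving force $k\cos\theta$ fails, where
the positive amplitudes $k$ of the two candidates at a tip differ by at
most a fixed factor $\Lambda$. This is the $\cos\theta$ reduction
invoked in Ref.~\cite{ika}. A septum loses to the other candidate as
soon as $\tan\delta<1/\Lambda$.

(iii) The GB with the largest singular normal stress fails, and
$K_I>0$, $|K_{II}|\le0.6K_I$ on the tips of nearly horizontal GBs. At
kink angle $\psi$ this stress is proportional to \cite{erdogan}
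\[
\cos\frac\psi2\Bigl(K_I\cos^2\frac\psi2-\frac32K_{II}\sin\psi\Bigr).
\]
This equals $K_I$ at $\psi=0$ and is at most $2.8K_I/\sqrt8<K_I$ at
$\psi=\pm\pi/2$, so the claim follows by continuity.

We do not impose any of these criteria, and instead keep track of the
number $N_s$ of broken septa.

Several earlier models address related questions. Palumbo \emph{et al.}
\cite{palumbo} computed the probability that a two-dimensional crack
stops at resistant or badly oriented GBs. In three dimensions,
tomography and finite elements show that the front bypasses resistant
GBs and leaves ligaments \cite{marrow,jivkov}. Minimum-weight surfaces
\cite{holm,jung} use the whole microstructure at once and contain no
blind branches. We know of no earlier proof of a nonzero density of
branches or overlaps. Our tools come from probability theory: local
modification of a configuration \cite{newman}, independence outside an
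explored region \cite{zuyev}, and lattice-animal bounds for Voronoi
tilings \cite{pimentel}.

The main result is the following. \emph{For any $\delta$, $R$ and $M$
there are constants $C$ and $L_0$ such that, for every rule of range
$R$, all $L\ge L_0$ and all $0\le\ell\le L/8$,}
\begin{equation}
\begin{split}
&\mathrm{Prob}\bigl[K\text{ severs},\ \bar m\le M,\
A_\ell+N_s<b_\ell L^2\bigr]\\
&\qquad\le 3\exp(-b_\ell L^2),\qquad b_\ell=e^{-C(1+\ell)} .
\end{split}
\label{main}
\end{equation}
\emph{For $\ell=0$ the same bound holds with $A_0$ replaced by the
number $N_d$ of unit lattice squares that meet the shadow of a tip, a
root or a fold.}

Consider a severing crack with $N_s=0$ and $\bar m\le M$. By
Eq.~(\ref{main}) it overlaps itself on a finite fraction of its area.
Taking $\ell=C^{-1}\ln L-1$ shows that some overlap is at least this
deep, except with probability $3e^{-L}$. If the crack has no folds, the
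roots and free edges of true branches have a finite density. If it
contains a single-valued surface along which the halves can be drawn
apart, then each line counted in $A_\ell$ meets a side branch at
vertical distance more than $\ell/2$ from that surface. Finally, the
restriction $\bar m\le M$ is not needed for the excess area
$(\bar m-1)L^2$, which is at least $A_0$ and exceeds $L^2$ when
$\bar m>2$.

The mechanism is a hidden clamp. A chain of grains joined by septa
starts above the front, passes around it through unexplored material,
and ends below it. Once the crack has entered between the jaws, only a
second sheet can separate the specimen there. We prove Eq.~(\ref{main})
in five steps.

(a) We first control large grains and small shadows. Divide space into
closed cubes of side $D$. The $j$-block of a cube is the concentric cube
of side $jD$. A cube is \emph{regular} if two conditions hold: each of
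the $50^3$ subcubes of side $D/10$ of its 5-block contains a nucleus,
and the shadow of every GB meeting its 3-block contains a disk of radius
$r$.

The first condition gives $d<D/5$ throughout the 5-block. A GB meeting
the 3-block is convex, so it lies within $D/5$ of its nuclei and has
diameter less than $2D/5$. Regularity therefore depends only on the
nuclei in the 5-block. Moreover, a ball $B(\mathbf r,d(\mathbf r))$
that meets a regular cube has radius less than $D/5$. Otherwise it would
contain a ball of radius $D/5$ meeting the cube, at whose center
$d\ge D/5$.

Almost surely no GB is vertical. We can thus choose $r=r(D)$ so small
that a cube is irregular with probability at most
$u=2\cdot50^3e^{-D^3/1000}$. For large $D$ put
\[
\epsilon(D)=875/\ln(1/u)=O(D^{-3}).
\]
At most $(26e)^N$ connected sets of $N$ cubes contain a given cube,
touching cubes being counted as adjacent. Among any $\epsilon N$ cubes,
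at least $\epsilon N/125$ have nonoverlapping 5-blocks. The probability
that one of these sets has $\epsilon N$ or more irregular cubes is
therefore at most
\[
(26e)^N\,2^N\,u^{\epsilon N/125}\le e^{-2N}.
\]
Sum over $N\ge(L/D)^2$ and over the given cube. For large $L$, except
with probability $e^{-(L/D)^2}$, every connected set of at least
$(L/D)^2$ cubes that meets the specimen has an irregular fraction below
$\epsilon$.

(b) Next we find many places where the crack is well behaved. Suppose
that $K$ severs and $\bar m\le M$. Let $\mathcal A_D$ be the set of
cubes meeting $\bigcup_{\mathbf r\in K}B(\mathbf r,d(\mathbf r))$. It is
connected and has at least $(L/D)^2$ members. We apply (a) at two
scales, discarding the two exceptional events.

Choose $D_1$ with $\epsilon(D_1)\le1/2$. Each regular cube of
$\mathcal A_{D_1}$ is within $D_1/5$ of a broken GB. Apart from $O(L^2)$
cubes near the specimen surface, this GB lies inside the specimen and
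has a shadow of area at least $\pi r(D_1)^2$. One GB serves at most
eight cubes, and the shadow areas add up to $\bar mL^2$. Hence
$|\mathcal A_{D_1}|\le C_1L^2$, where $C_1$ depends only on $M$.

Now fix a multiple $D\ge5R$ of $D_1$ so large that
$\epsilon(D)C_1\le1/(240D^2)$, and put $H=\lceil240C_1D^2\rceil$.
Clearly $|\mathcal A_D|\le C_1L^2$. A \emph{column} is a vertical stack
of \emph{layers} of $5\times5$ cubes. For large $L$ we can fix at least
$L^2/(60D^2)$ nonoverlapping columns whose shadows lie in the part
$z>L/2$ of the base. At most $L^2/(240D^2)$ of them contain an irregular
cube of $\mathcal A_D$, and at most as many contain more than $H$ cubes
of $\mathcal A_D$. We call the others \emph{good}. Their number is at
least
\begin{equation}
n=\lceil L^2/(120D^2)\rceil .
\label{good}
\end{equation}

(c) We now construct the clamp. In the cross section of each column take
the same square grid of spacing $r/2$. Choose a grid point $q$ at
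distance between $3D/5$ and $7D/5$ from the column axis, and two
nonadjacent layers. The \emph{jaws} are the two points over $q$ at the
middle heights of these layers.

Let $\gamma$ be the following curve. It starts a distance $D/10$ before
the upper jaw and runs horizontally through it along a tangent to the
cylinder of radius $D/10$ about the axis. It winds down this cylinder,
and returns along the other tangent to end $D/10$ beyond the lower jaw.
We take its curvature bounded and its slope angle below $\delta/4$.
Apart from two end pieces that depend only on $q$, the descent is a
fixed helix whose pitch divides $D$. Up to translation and the number of
turns there are finitely many such curves, so the estimates below are
uniform. Let $T$ be the $D/20$-neighborhood of $\gamma$. It lies within
$2D$ of the axis.

Let $\mathbf e$ be the horizontal unit normal of $\gamma$, and
$\mathbf n$ the unit normal perpendicular to $\mathbf e$, which is
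within $\delta/4$ of vertical. Put $\eta=\tan(\delta/4)$. For small $h$,
place \emph{central} nuclei on $\gamma$ with spacing at most $h^2$,
periodically along the helix. With each central nucleus $\mathbf a$
place four \emph{guards} $\mathbf a+h(\pm\mathbf n\pm\eta\mathbf e)$.
Put no other nucleus in $T$, and allow arbitrary nuclei outside.

Magnify by $1/h$ about a central nucleus at least $D/20$ from the ends
of $\gamma$. As $h\to0$, the nuclei outside $T$ recede to infinity. The
others fill five parallel lines with transverse coordinates
$(\xi_1,\xi_2)=(0,0)$ and $(\pm1,\pm\eta)$. The points for which the
origin is a nearest point of these lines form the rhombus
\[
|\xi_1|+\eta|\xi_2|\le(1+\eta^2)/2
\]
in the normal plane. Since the rhombus is bounded and grains are convex,
the central grain has diameter $O(h)$ and does not depend on the nuclei
outside $T$.

Four facts follow for small $h$, away from the ends of $\gamma$. First,
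a GB between a central grain and a guard has $\theta<\delta$. Indeed,
any point of this GB tends to the rhombus, so the guard, being nearest
to it, tends to the same normal plane. The line joining the two nuclei
is then within $\delta/2+o(1)$ of vertical. Second, three central grains
have no common point, since three points of $\gamma$ cannot lie on a
circle of radius $O(h)$. Third, consecutive central nuclei are the two
nearest to their midpoint, so they share a GB, which has
$\theta>\pi/2-\delta$. By the first two facts this GB is a septum.
Fourth, central grains cover the balls of radius $h/4$ about the jaws.

Fix such an $h$. These facts rest on strict inequalities and on the
disjointness of compact sets, and only finitely many local patterns
occur. They therefore survive displacements of the nuclei by less than
some $\sigma>0$. Let $G_\gamma$ be the event that each of the
$N_\gamma$ balls of radius $\sigma$ about the prescribed points contains
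exactly one nucleus, and that $T$ contains no other. Then
\begin{equation}
\mathrm{Prob}[G_\gamma]=(4\pi\sigma^3/3)^{N_\gamma}e^{-|T|}
\ge e^{-C_2\Delta},
\label{clamp}
\end{equation}
where $\Delta$ is the distance between the jaws. On $G_\gamma$ the jaws
are connected by a chain of grains in $T$ joined by septa.

(d) The crack cannot avoid the clamps. For each column let $\tau$ be the
first step at which the crack comes within $D$ of the axis, and let $f$
be the GB broken at that step. Call $\gamma$ \emph{admissible} if

(1) the disk of radius $r/2$ about $q$ lies in the shadow of $f$;

(2) the jaws lie more than $\ell$ above and below $f$, and
$\Delta\le2\ell+(2H+5)D$;

(3) $T$ lies in the specimen and is disjoint from $S_\tau$.

\noindent
If there is an admissible curve, we select the first in a fixed list and
call this a \emph{trial}. The trial succeeds if $G_\gamma$ occurs.

Every good column has a trial. To see this, note that $\tau$ exists
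because a severing crack meets the axis. The GB $f$ meets a regular
cube, so its shadow contains a disk of radius $r$ and its diameter is
less than $2D/5$. It touches $K_{\tau-1}$, which is farther than $D$
from the axis. Hence $f$ lies between the distances $3D/5$ and $7D/5$,
and some $q$ satisfies (1).

A point of $S_\tau$ within $2D$ of the axis is within $R\le D/5$ of a
ball $B(\mathbf r,d(\mathbf r))$ with $\mathbf r\in K_\tau$. This ball
meets the column, necessarily in a regular cube, so its radius is below
$D/5$. Thus $S_\tau$ stays farther than $D/5$ from the axis and misses
the winding part of $T$. Among the first $H+1$ layers lying more than
$\ell$ above $f$, one contains no cube of $\mathcal A_D$, and likewise
below. In these layers the straight parts of $T$ are farther than $R$
from all the balls. For $\ell\le L/8$ and large $L$ the layers are
inside the specimen. This gives (2) and (3).

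Order the trials by $\tau$, breaking ties in a fixed way. Let $E$ be the
event that the $j$th trial uses a given curve $\gamma$ and that the
earlier trials have given outcomes. Start from a configuration in $E$
and change the nuclei in $T$. By (3) and the range property, the cracks
$K_t$ and the sets $S_t$ are unchanged for $t\le\tau$, and so are the
first $j$ selected curves. The earlier outcomes are also unchanged,
because their tubes lie in other columns. Hence $E$ depends only on the
nuclei outside $T$, and is independent of $G_\gamma$. Notice that the
definition of a trial does not refer to the goodness of its column,
which depends on the future.

By Eq.~(\ref{clamp}), each trial thus succeeds with conditional
probability at least $g=e^{-C_3(1+\ell)}$. Comparison with a binomial
variable and Chernoff's bound give
\begin{equation}
\mathrm{Prob}[\,\ge n\text{ trials},\ <ng/2\text{ successes}\,]
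\le e^{-ng/8}.
\label{chernoff}
\end{equation}

(e) Finally, consider a successful trial whose chain has no broken
septum in $K$. Take a vertical line in general position within
$r_0=\min(r/2,h/4)$ of $q$. It meets a grain of the lower jaw, then $f$,
then a grain of the upper jaw. If it met no broken GB below the lower
jaw or above the upper jaw, the line and the chain together would
connect the loaded faces. Hence it carries a crack point more than
$\ell$ from $f$. Every success therefore contributes either one broken
septum or an area $\pi r_0^2$ to $A_\ell$, in its own column.
Equations (\ref{good}) and (\ref{chernoff}), with the two exceptional
events of (b), give Eq.~(\ref{main}) for $C$ large enough.

For the statement about $N_d$, suppose in addition that no tip, root or
fold meets the open cylinder of radius $2D$ about the axis. There each
junction of $K$ has two broken GBs, with shadows on opposite sides. Each
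vertex of $K$ has a ring of three or four, whose shadows have angles
below $\pi$ and so surround it exactly once. Projection is then a
covering map from this part of $K$ onto a disk. The sheet containing $f$
is consequently a graph over the whole disk. It separates the jaws
inside the cylinder and must cut the chain, a contradiction. Each
success thus contributes to $N_d+N_s$, which completes the proof.

We now show that the dependence on $\ell$ in Eq.~(\ref{main}) is optimal
up to the value of $C$. \emph{For large $R$ and small $\delta$ there is
a rule of range $R$ that breaks no septum and forms no root. On an event
of probability tending to one it severs the specimen and has no overlap
deeper than $C'\ln L$. On this event $\langle\bar m\rangle\le C'$ and}
\begin{equation}
\langle A_\ell\rangle\le C'e^{-\ell/R}L^2 .
\label{upper}
\end{equation}
In particular the hypotheses of the main result can be met, and an
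overhang can take the place of a branch.

Call a grain \emph{suspect} if it has a septum or is not contained in
the open ball of radius $R/2$ about its nucleus. This is decided by the
nuclei within $R$ of that nucleus. Color a grain black if it is suspect
or its nucleus has $y<L/2$, and white otherwise. A junction has either
zero or two black--white GBs. At each tip the rule breaks the second
one, which requires only nuclei in $S_t$. It forms no root, and it
breaks no septum because both grains of a septum are black.

Take cubes of side $D=R$. Call one \emph{bad} if the first condition of
regularity fails or a grain meeting it has a septum. Badness is
determined by the 5-block, and suspect grains meet only bad cubes. For
large $R$ and then small $\delta$, its probability $u'$ satisfies
$26e\,u'^{1/125}\le e^{-1}$. As in (a), a given cube then belongs to a
connected set of $j$ bad cubes with probability at most $e^{-j}$. We
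work on the event that all bad clusters meeting the specimen have
$O(\ln L)$ cubes.

Let $U$ consist of the grains connected to the bottom face through black
grains. It contains every grain with nucleus below $L/2$, because the
heights of the nuclei decrease along a descending vertical line. Its
other members are attached to these by chains of suspect grains, so $U$
does not reach the top. Let $W$ consist of the grains connected to the
top face outside $U$, and let $\Gamma$ be the set of GBs between $W$ and
$U$. These GBs are black--white.

Both $W$ and its complement are connected, so $\Gamma$ is a minimal cut
of the adjacency graph of the grains. The triangles of grains around
junctions generate the cycles of this graph, since the cube is simply
connected. If a minimal cut is split into two nonempty parts, some
generating cycle meets both \cite{timar}. Thus $\Gamma$ is connected
through junctions, and the rule produces exactly $\Gamma$ from any one
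of its GBs. As notch we take the GB where the line $x=L/2$, $z=L/4$
first enters $U$ from above. On our event it can be found from the
nuclei in $z\le L/2$; if it cannot, the rule does nothing.

Every point of $\Gamma$ lies on a white grain, hence above $L/2-R/2$. A
point of $\Gamma$ at height $L/2+R/2+s$, with $s>0$, lies on a chain of
suspect grains that descends by at least $s$. It is thus in a bad
cluster of at least $s/R$ cubes. This proves severing and the
logarithmic bound. Summing $e^{-s/R}$ over the cubes of each vertical
stack gives Eq.~(\ref{upper}). The GB area in a cube has a finite second
moment, so the same sum and Schwarz's inequality bound
$\langle\bar m\rangle$.

The constant $b_0$ is very small, because clamps are rare. When the GBs
themselves fail randomly, a local mechanism gives explicit constants and
true branches. Here the tessellation is fixed and the stress may depend
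on all of it, so finite-element meshes and anisotropic grains are
allowed. Stop the growth after a given number of failures, or when it
cannot continue. Let $V$ be the number of interior vertices on the crack
but not on the notch. Let $V_b$ count those which are the end of a root
or of a tip that can still advance. If growth has continued as far as
possible, all of the latter lie on roots.

\emph{Suppose that each GB outside the notch is independently resistant
with probability $p$, and that the most stressed nonresistant GB at a
tip fails. Then, for any stress that is a function of the tessellation
and the current crack,}
\begin{equation}
\langle V_b\rangle\ge2p^2(1-p)^4\,\langle V\rangle .
\label{resistant}
\end{equation}
This is the algorithm of Ref.~\cite{ika} with the resistant GBs
suggested there.

To prove it, implement each step by testing the candidates in order of
decreasing stress until one yields. Label the grains at a vertex
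$1,2,3,4$, so that GBs are pairs and junctions are triples. Let $12$ be
the first of these six GBs to be tested. Whether this test takes place,
and which GB it concerns, depend only on the types of other GBs. With
conditional probability $2p^2(1-p)^4$, the resistant GBs among the six
are exactly $\{13,23\}$ or exactly $\{14,24\}$. In both cases $12$
breaks.

Take the first case. The tip $123$ is arrested, as in
Ref.~\cite{palumbo}, but the front can pass it sideways. Suppose that no
tip at the vertex can advance. Junction $124$ then requires that $14$ or
$24$ be broken. Junction $134$ requires that $14$ and $34$ be both
broken or both intact, and $234$ requires the same of $24$ and $34$.
Thus all three are broken and $124$ is a root, so the vertex counts in
$V_b$ in every case. Each vertex counted in $V$ has had a first test,
and summation gives Eq.~(\ref{resistant}).

Permanent arrest is not needed if failure is thermally activated.
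\emph{Suppose that the candidates fail at positive rates, which may
depend on the whole history, and that the two rates at any one tip
differ by at most a factor $\Lambda$. Then}
\begin{equation}
\langle V_b\rangle\ge\frac4{(2+\Lambda)^2}\,\langle V\rangle .
\label{thermal}
\end{equation}
For $\Lambda=2$ this is one quarter of the vertices.

Indeed, a vertex of the crack has neither tip nor root only when its
broken GBs are, up to relabeling, $\{12,13,14\}$ or $\{12,13,34,24\}$.
The first state can be reached only from a state like $\{12,13\}$. There
the closing GB $14$ competes with $24$ at the tip $124$ and with $34$ at
the tip $134$. The second can be reached only from a state like
$\{12,13,34\}$. There $24$ competes with $14$ at the tip $124$ and with
$23$ at the tip $234$. In either case the closing rate is always at most
$\Lambda/2$ times the sum of the two competing rates. The closing GB is
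therefore the next to fail at this vertex with conditional probability
at most $\Lambda/(2+\Lambda)$. Each case arises at most once, which
proves Eq.~(\ref{thermal}). Neither bound has a two-dimensional
analogue, since there a crack with one tip ends at its first root.

So far the crack has been confined to GBs, but the clamp also works in a
continuous medium. Let unbreakable balls of unit radius, which may
overlap, be centered at Poisson points of any positive density. Let
$K_t$ be a compact connected crack that avoids them and grows
continuously from a notch in $z\le L/2$. Assume the range property with
$R\ge1$ and with $d=0$ in Eq.~(\ref{known}). This describes inclusions
that differ from the matrix only in toughness. \emph{Except with
probability $\exp(-b_\ell L^2)$, if the crack separates the loaded
faces, lies in $L/4\le y\le3L/4$ and meets at most $ML^2$ unit cubes,
then at least $b_\ell L^2$ unit squares of the base contain a line with
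two crack points more than $\ell$ apart.} Here $L$ and $\ell$ are as in
Eq.~(\ref{main}), and $C$ depends on $R$, $M$ and the density.

For the proof take an integer $D\ge5R$, $r=1/2$ and $C_1=M$, and regard
all cubes as regular. Step (b) again gives Eq.~(\ref{good}). In step
(d), replace $f$ by a point of first contact with the cylinder of radius
$D$, and let $q$ be a grid point within $1/4$ of its shadow. Mark points
along $\gamma$ at intervals of $1/4$, and let $G_\gamma$ be the event
that there is a center within $1/16$ of each. These conditions are
increasing, hence positively correlated \cite{last}, so that
$\mathrm{Prob}[G_\gamma]\ge e^{-C_2\Delta}$ still holds. On $G_\gamma$
the inclusions cover the $1/2$-neighborhood of $\gamma$.
Equation (\ref{chernoff}) is unchanged, and step (e) applies to the
vertical line through the contact point.

To summarize, arbitrarily rare geometric arrest forces a severing crack
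to overlap itself at a finite density, for every growth rule of finite
range. The overlaps occur at all depths up to order $\ln L$, and this
order is optimal within the class. With resistant GBs or thermal
activation, Eqs.~(\ref{resistant}) and (\ref{thermal}) give explicit
densities of true branching. Some questions raised by Ref.~\cite{ika}
are not settled here. Its deterministic stress rule may break septa
where mode II is strong, and Eq.~(\ref{main}) then bounds only the sum
of the overlap area and the number of these right-angle turns. We have
not derived the observed ratio $0.2$--$0.3$. Our continuum result
concerns tough inclusions, and the scenario based on weak elastic
disorder remains open.

\end{document}
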